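\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bd}{\mathbb{B}_d}
\newcommand{\pV}{\partial V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Multiplier algebras modulo the compacts]{Essential norms and C*-envelopes of multiplier algebras modulo the compacts}
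\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the quotient of the $d$-shift by a polynomial ideal $I$. Kennedy and Shalit computed the essential norm on the norm closed algebra generated by $S$, and the C*-envelope of its image in the Calkin algebra. We do the same for the weakly closed algebra $\cL_I$, which consists of all compressed multipliers of the Drury--Arveson space.

The essential norm is the maximum of local norms at the boundary points of the variety. For homogeneous $I$, the C*-envelope is the whole noncommutative algebra $C^*(\cL_I)/\cK$, except that each reduced line component of the variety contributes a copy of $L^\infty(\mathbb T)$ in place of a Toeplitz algebra. The Shilov ideal also vanishes for non-homogeneous ideals whose variety is transversal to the sphere and has all components of dimension at least two. In contrast with the norm closed case, $\cL_I$ is not hyperrigid for any homogeneous ideal of infinite codimension.
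\end{abstract}

\maketitle

\section{Introduction, notation and preliminaries}

Kennedy and Shalit \cite{KS} proved that, modulo the compact operators, the norm closed algebra generated by a quotient of the $d$-shift is a uniform algebra, whose C*-envelope consists of the continuous functions on the boundary of the underlying variety. They pointed out that their formula for the essential norm fails for general multipliers, by an example of Fang and Xia \cite{FX1}. In this paper we find the form that their theorem takes for the algebra of all multipliers.

The theorem in \cite{KS} was offered as evidence for Arveson's essential normality conjecture. The conjecture has now been proved by Bruce and Dor-On \cite{BD} and by Ding, Fang and Tang \cite{DFT1,DFT2}, and this completes the picture of the norm closed algebra modulo the compacts. Clou\^atre and Hartz \cite{CH} and Clou\^atre and Timko \cite{CT} carried results of \cite{KS} over to other complete Pick spaces and their quotients. The paper \cite{CT} also treats the weakly closed algebra, asking when its identity representation is a boundary representation. Our question concerns the representations that annihilate the compacts. To our knowledge it was open even for the zero ideal.

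\subsection{Preliminaries}
Fix $d\ge2$. Let $H=H^2_d$ be the Drury--Arveson space on the unit ball $\Bd$. Its reproducing kernel is $(1-\ip{z,w})^{-1}$, and the monomials are orthogonal with $\|z^\alpha\|^2=\alpha!/|\alpha|!$. Let $\cM$ be its multiplier algebra. A \emph{column} is a finite or infinite sequence $\Phi=(\Phi_j)$ that multiplies $H$ boundedly into $H\otimes\ell^2$. Multiplier norms are written $\|\cdot\|_\cM$. Operators on $H$ act on $H\otimes \ell^2$ entrywise.

For an ideal $I\triangleleft\C[z_1,\dots,z_d]$ with zero set $\cZ(I)$, put $V=\cZ(I)\cap\Bd$ and $\pV=\cZ(I)\cap\partial\Bd$. We keep the standing assumptions of \cite{KS}: the set $\pV$ is nonempty and lies in the closure of $V$. For a homogeneous ideal this just means infinite codimension.

Let $P$ be the projection onto $\cF_I=H\ominus I$, and let $S_i=PM_{z_i}|_{\cF_I}$. For $f\in\cM$ write $f(S)=PM_f|_{\cF_I}$, so that $PM_f=f(S)P$. The unital norm closed algebra generated by $S$ is $\cA_I$, and the weakly closed one is
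\[
\cL_I=\{f(S):f\in\cM\}.
\]
The compact operators $\cK$ lie in $C^*(\cA_I)$, and $1-\sum S_iS_i^*\in\cK$ (see \cite{KS}). Let $\pi$ be the quotient map onto
\[
\cQ_I=C^*(\cL_I)/\cK ,
\]
and put $Z_i=\pi(S_i)$ and $\|A\|_e=\|\pi(A)\|$. A closed ideal $\cJ\triangleleft\cQ_I$ is a \emph{boundary ideal} if the quotient map by $\cJ$ is completely isometric on $\pi(\cL_I)$. The largest one is the \emph{Shilov ideal}, and the quotient by it is the C*-envelope $C^*_e(\pi(\cL_I))$ \cite{Arv69,Ham}.

We shall use four known theorems.
\begin{enumerate}
\item[(F1)] \emph{Commutant lifting} \cite{BTV}. Let $K_i\subseteq H\otimes E_i$, $i=1,2$, be closed subspaces invariant under all $M_{z_j}^*$. If a bounded operator $X:K_2\to K_1$ intertwines these operators, then $X=M_F^*|_{K_2}$ for a multiplier $F$ from $H\otimes E_1$ to $H\otimes E_2$ with $\|F\|_\cM=\|X\|$.
\item[(F2)] \emph{The column-row property} \cite{Har}. If $\Phi$ is a contractive column, then $\sum M_{\Phi_j}M_{\Phi_j}^*\le1$.
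\item[(F3)] \emph{Factorization} \cite{JM}. Every $\xi\in H\otimes\ell^2$ other than $0$ can be written as $\xi=\Psi h$, where $\Psi$ is a contractive column, $h\in H$, $\|h\|\le\|\xi\|$, and $\cM h$ is dense in $H$.
\item[(F4)] \emph{Essential normality}. The commutators $[S_i^*,S_j]$ are compact. See \cite{BD,DFT1} for homogeneous ideals and \cite[Theorem 1.1]{DFT2} in general.
\end{enumerate}

The Zariski tangent space at $b\in\cZ(I)$ is $T_bI=\bigcap_{p\in I}\ker dp(b)$.

\begin{definition}
A point $b\in\cZ(I)$ is \emph{thick} if $\dim T_bI\ge2$. The ideal $I$ is \emph{thick} if all but finitely many points of $V$ are thick. It is \emph{transversal} if there is $c>0$ with the following property: for every $b\in\cZ(I)$ with $\big||b|-1\big|<c$, there is a germ of a holomorphic map $\gamma:(\C,0)\to(\cZ(I),b)$ with $|\gamma'(0)|=1$ and $|\ip{\gamma'(0),b}|\ge c$.

If $I$ is homogeneous, a \emph{simple line} of $I$ is a line through the origin in $\cZ(I)$ whose nonzero points are not thick.
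\end{definition}

\begin{example}
An ideal is thick if every component of $\cZ(I)$ has dimension at least two. A homogeneous ideal is thick exactly when it has no simple lines; for instance $(z_2^2)\triangleleft\C[z_1,z_2]$ is thick. Homogeneous ideals are transversal, since one may take $\gamma(t)=b+tb/|b|$. So are quasi-homogeneous ideals with positive weights, and ideals whose variety is smooth along the sphere and meets it transversally.
\end{example}

\subsection{Overview of the paper}
In Section \ref{sec:norm} we show that
\[
\|A\|_e=\max_{\zeta\in\pV}\ \dist\Big(A,\ \sum_i(S_i-\zeta_i)M_n(\cL_I)\Big),\qquad A\in M_n(\cL_I).
\]
For $A\in M_n(\cA_I)$ this is the formula of \cite{KS}.

The main results are in Section \ref{sec:main}. Theorem \ref{thm:thick} states that
\[
C^*_e(\pi(\cL_I))=C^*(\cL_I)/\cK
\]
for every thick transversal ideal, and in particular for $I=0$. Theorem \ref{thm:main} settles all homogeneous ideals, radical or not. If there are $s$ simple lines, and $I'$ is obtained from $I$ by discarding them, then
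\[
C^*_e(\pi(\cL_I))\cong\cQ_{I'}\oplus L^\infty(\mathbb T)^s .
\]
The example of Fang and Xia shows that, for $I=0$, one particular ideal of $\cQ_I$, the commutator ideal, is not a boundary ideal. Theorem \ref{thm:thick} says the same of every nonzero ideal. We do not determine the envelope for non-homogeneous ideals that fail to be thick or transversal.

The proof has three steps. In Section \ref{sec:columns} we show that a contractive column whose modulus is nearly one on $V$ nearly commutes with $C^*(\cL_I)$. In Section \ref{sec:test} we show that a bounded number of vectors suffices to test this condition against an arbitrary measure. In Section \ref{sec:main} a minimax argument turns these facts into columns of bounded length whose norm drops modulo a given ideal. We then glue a sequence of such columns into one whose essential norm drops.

Section \ref{sec:hr} shows that the equivalence between essential normality and hyperrigidity from \cite{KS,KSc} does not extend to $\cL_I$.

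The letter $C$ denotes constants that may change from line to line.

\section{Essential norms in $\cL_I$}\label{sec:norm}

For $\zeta\in\partial\Bd$ and $A\in M_n(\cL_I)$, define the \emph{local norm}
\[
\|A\|_\zeta=\inf\Big\{\Big\|A-\sum_{i}(S_i-\zeta_i)A_i\Big\|:A_1,\dots,A_d\in M_n(\cL_I)\Big\}.
\]
It is upper semicontinuous in $\zeta$. It vanishes off $\pV$, because there some $p\in I$ has $p(\zeta)=1$, and $1=1-p(S)$. Let
\[
u_\zeta(z)=\tfrac12(1+\ip{z,\zeta}).
\]
This is a contractive multiplier and $u_\zeta^N\to0$ in $H$. Testing on polynomials shows that $u_\zeta(S)^N\to0$ strongly.

For $I=0$, a localization principle for the essential norm was found by Fang and Xia \cite{FX2}. The following argument does not use essential normality.

\begin{theorem}\label{thm:norm}
For every $A\in M_n(\cL_I)$ we have $\|A\|_e=\max_{\zeta\in\pV}\|A\|_\zeta$.
\end{theorem}

\begin{proof}
If $K$ is compact, then $\|A\|_\zeta\le\|u_\zeta(S)^NA\|\le\|A+K\|+\|u_\zeta(S)^NK\|$. Letting $N\to\infty$ gives $\|A\|_\zeta\le\|A\|_e$.

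Let $M>\max_\zeta\|A\|_\zeta$. By compactness of the sphere, for each $\zeta$ we can write $A=B+\sum(S_i-\zeta_i)A_i$ with $\|B\|\le M$ and with $\|A_i\|$ bounded independently of $\zeta$. Represent $M_n(\cQ_I)$ faithfully, and put $w_\zeta=u_\zeta(Z)^N$. For a unit vector $x$,
\begin{equation}\label{eq:local}
\|w_\zeta^*\pi(A)^*x\|\le M\|w_\zeta^*x\|+C\Big(\sum_i\|(Z_i-\zeta_i)^*w_\zeta^*x\|^2\Big)^{1/2}.
\end{equation}
Let $\sigma$ be normalized surface measure. The $\sigma$-averages over $\zeta$ of
\[
u_\zeta(z)^N\overline{u_\zeta(w)}^N\quad\text{and}\quad\ip{z-\zeta,w-\zeta}\,u_\zeta(z)^N\overline{u_\zeta(w)}^N
\]
are unitarily invariant, so they are polynomials in $\ip{z,w}$. Substitute $Z^\alpha Z^{*\beta}$ for $z^\alpha\bar w^\beta$. Since $\sum Z_iZ_i^*=1$, the results are scalars, namely the values at $z=w=(1,0,\dots,0)$:
\[
a_N^2=\int\Big|\frac{1+\zeta_1}2\Big|^{2N}d\sigma,\qquad b_N^2=\int(2-2\operatorname{Re}\zeta_1)\Big|\frac{1+\zeta_1}2\Big|^{2N}d\sigma .
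\]
Taking $L^2(\sigma)$ norms in \eqref{eq:local} therefore gives $a_N\|\pi(A)^*x\|\le Ma_N+Cb_N$. As $b_N/a_N\to0$, we obtain $\|A\|_e\le M$.
\end{proof}

\begin{remark}
If $p$ is a matrix polynomial and $\zeta\in\pV$, then $\|p(S)\|_\zeta=\|p(\zeta)\|$. One inequality follows by expanding $p$ about $\zeta$, and the other by evaluating at points of $V$ that tend to $\zeta$. So Theorem \ref{thm:norm} contains the essential norm formula of \cite{KS}.
\end{remark}

\section{Columns of modulus nearly one}\label{sec:columns}

In this section and the next, $I$ is thick and transversal. We fix a maximal set $\Lambda$ of thick points of $V$ whose mutual Bergman distances are at least $1$.

\subsection{Facts about the ball}
Let $\varphi_a$ be the involutive automorphism of $\Bd$ that exchanges $0$ and $a$. Put
\[
\delta(z)=1-|z|^2,\qquad\rho(z,w)=|1-\ip{z,w}|,\qquad\kappa(z,w)=\frac{\sqrt{\delta(z)\delta(w)}}{\rho(z,w)} .
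\]
Then $\kappa(z,w)^2=\delta(\varphi_z(w))$ is a decreasing function of the Bergman distance, and $\sqrt\rho$ satisfies the triangle inequality \cite[2.2.2 and 5.1.2]{Rud}. Also
\begin{equation}\label{eq:ball}
|z-w|^2\le2\rho(z,w),\qquad \tfrac12\le\rho(z,w)/\delta(z)\le2\kappa(z,w)^{-2}.
\end{equation}
Let $\lambda$ be $\delta^{-d-1}$ times volume measure. Schur's test with the function $\delta^{d/2}$, together with \cite[1.4.10]{Rud}, shows that
\begin{equation}\label{eq:schur}
\text{for $s>d$, the kernel $\kappa^s$ is bounded on $L^2(\lambda)$ and on $\ell^2(\Lambda)$.}
\end{equation}

For a contractive column $\Phi$ write $D_\Phi=1-|\Phi|^2$. By (F2) the kernel $(1-\ip{\Phi(z),\Phi(w)})/(1-\ip{z,w})$ is positive. This gives the first of the Schwarz--Pick inequalities
\begin{equation}\label{eq:SP}
|1-\ip{\Phi(z),\Phi(w)}|\le\frac{\sqrt{D_\Phi(z)D_\Phi(w)}}{\kappa(z,w)},\qquad D_\Phi(z)\le\frac{4D_\Phi(w)}{\kappa(z,w)^{2}} .
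\end{equation}
The second follows because $D_\Phi(z)\le2|1-\ip{\Phi(z),\Phi(w)}|$.

\subsection{Concentration near the variety}
Below, $\dist$ is Euclidean distance.

\begin{lemma}\label{lem:poly}
There are constants $e$ and $C$ such that, for every $a\notin\cZ(I)$, the ideal $I$ contains a polynomial
\[
p_a(z)=1+\sum_{1\le|\alpha|\le e}c_\alpha\Big(\frac{z-a}{\dist(a,\cZ(I))}\Big)^\alpha,\qquad|c_\alpha|\le C .
\]
\end{lemma}

\begin{proof}
Let $X\subseteq\C^d$ be an irreducible variety of degree at most $k$ that misses the open unit ball. We claim that $X$ is annihilated by a polynomial $p$ of degree at most $k$ with $p(0)=1$ and coefficients bounded in terms of $d$ and $k$. The lemma follows by translating and scaling, multiplying over the components of $\cZ(I)$, and taking a fixed power given by the Nullstellensatz.

We prove the claim by induction on $d\ge1$. If $X$ is a hypersurface, take its defining polynomial, normalized by $p(0)=1$. Factoring it on each line through $0$ shows that $|p|\le2^k$ on the ball.

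Otherwise $\dim X\le d-2$. Projections do not increase degree, so the image of $X$ in $\mathbb P^{d-1}$ lies in the zero set of a nonzero form of degree at most $k$. Let $\tau$ be a point of the unit sphere where this form has maximal modulus. The zeros of the form make an angle with $\C\tau$ that is bounded below in terms of $d$ and $k$. Hence the closure of the orthogonal projection of $X$ to $\tau^\perp$ misses a ball about $0$ of fixed radius. Rescale and apply the induction hypothesis.
\end{proof}

Fix an integer $m$ with $2m>d+e$. Let $R=\sum z_i\partial_i$, and put
\[
J_1=(R+1)\cdots(R+m),\qquad J_2=(R+m+1)\cdots(R+2m).
\]
Let $H_t$ be the space with kernel $(1-\ip{z,w})^{-t}$. Then $H_{2m+1}$ is the Bergman space $L^2_a(v)$ of a multiple $v$ of $\delta^{2m+1}\lambda$. We normalize $v$ so that $\int|p|^2dv=\|p\|^2/((n+1)\cdots(n+2m))$ for $p$ homogeneous of degree $n$. Then $J_1$ and $J_2$ are isomorphisms of $H$ onto $L^2_a(v)$, and
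\begin{equation}\label{eq:pair}
\ip{f,g}=\int J_1f\,\overline{J_2g}\,dv=\int J_2f\,\overline{J_1g}\,dv .
\end{equation}
For $r\ge1$ let
\[
\Omega_r=\{a\in\Bd:\dist(a,\cZ(I))\le r\sqrt{\delta(a)}\}.
\]

\begin{lemma}\label{lem:conc}
For $h\in\cF_I$ and $i=1,2$ we have $\int_{\Bd\setminus\Omega_r}|J_ih|^2dv\le Cr^{-2}\|h\|^2$.
\end{lemma}

\begin{proof}
The two cases are symmetric, so let $i=1$. Take $a\in\Bd\setminus\Omega_r$, and put $E_a=J_1(1-\ip{z,a})^{-1}$. Since $h\perp p_aE_a$,
\[
J_1h(a)=\ip{h,(1-p_a)E_a}=\int J_1h\ \overline{J_2((1-p_a)E_a)}\,dv .
\]
Write $\rho=\rho(z,a)$ and $\kappa=\kappa(z,a)$. For $j\le m$ we have $|R^jE_a|\le C\rho^{-m-1-j}$. By \eqref{eq:ball}, $|R^j(z-a)^\alpha|\le C\rho^{|\alpha|/2-j}$, and hence $|R^j(1-p_a)|\le Cr^{-1}\kappa^{-e}\rho^{-j}$. So $F=\delta^{m+1/2}|J_1h|$ satisfies
\[
F(a)\le Cr^{-1}\int\kappa(z,a)^{2m+1-e}F(z)\,d\lambda(z).
\]
Now apply \eqref{eq:schur}.
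\end{proof}

The next lemma is the only place where transversality is used.

\begin{lemma}\label{lem:geom}
For each $r$, the set $\Omega_r$ lies within bounded Bergman distance of $\Lambda$.
\end{lemma}

\begin{proof}
Since $\Lambda\neq\emptyset$, we need only consider $a\in\Omega_r$ with $\delta=\delta(a)$ small. Let $c$ be the constant of transversality. Put $r'=(1+4/c)r$, $L=r'^2+1$, $\zeta=a/|a|$ and $\ell(z)=\ip{z,\zeta}-1+L\delta$. Choose $b_0\in\cZ(I)$ with $|b_0-a|\le r\sqrt\delta$. For small $\delta$ we have $|\ell(b_0)|\le2r\sqrt\delta$.

Let $b$ minimize $|\ell(z)|+\frac c2|z-b_0|$ over $\cZ(I)$. Comparison with $b_0$ gives $|b-a|\le r'\sqrt\delta$. So for small $\delta$ there is an arc $\gamma$ through $b$ as in the definition, and $|\ip{\gamma'(0),\zeta}|>c/2$. If $\ell(b)\ne0$, moving along $\gamma$ would decrease the function being minimized. Hence $\ell(b)=0$.

Consequently $|b|^2\le(1-L\delta)^2+r'^2\delta\le1-\delta$ and $\rho(a,b)\le(L+1)\delta$. Thus $b\in V$ and $\kappa(a,b)\ge1/(L+1)$. The point $b$ is near the sphere, so it is thick, and therefore within distance $1$ of $\Lambda$.
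\end{proof}

\subsection{Almost central columns}

\begin{lemma}\label{lem:deriv}
Let $\Phi$ be a contractive column and $w\in H\otimes\ell^2$. If $k\ge1$, $i+k\le m$ and $n\ge2$, then
\[
\int|R^iw|^2|R^k\Phi|^2dv\le C\|w\|^2,\qquad\int_{\{D_\Phi\le1/n\}}|R^iw|^2|R^k\Phi|^2dv\le\frac Cn\|w\|^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $w$ is scalar valued. For $t\geq1$, the operator $R$ maps $H_t$ boundedly into $H_{t+2}$, and $\Phi$ is contractive on $H_t$ by the Schur product theorem. Since $M_{R\Psi}=RM_\Psi-M_\Psi R$, induction shows that $R^k\Phi$ multiplies $H_t$ into $H_{t+2k}\otimes\ell^2$, with a bound independent of $\Phi$. Taking $t=1+2i$ gives the first inequality.

The tensor powers $\Phi^{\otimes N}$ are also contractive columns. So the second inequality follows from the first, once we prove that
\begin{equation}\label{eq:tensor}
|R^k\Phi(z)|\le Cn^{-1/2}\sum_{j=1}^k|R^k(\Phi^{\otimes jn})(z)|\quad\text{whenever }D_\Phi(z)\le1/n .
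\end{equation}
Write $\phi(t)=\Phi(\exp(t)z)/|\Phi(z)|=\alpha(t)\phi(0)+\beta(t)$ with $\beta(t)\perp\phi(0)$. Then $\alpha(0)=1$ and $\beta(0)=0$. Expanding in powers of $\alpha-1$ shows that
\[
Q(N)=\big(N^{-1}(\alpha^N)^{(k)}(0),\ (\alpha^{N-1}\beta)^{(k)}(0)\big)
\]
is a polynomial in $N$ of degree less than $k$. Clearly $|Q(1)|=|\phi^{(k)}(0)|$. Among the orthogonal components of $\phi^{\otimes N}$ are $\alpha^N$ and $N$ copies of $\alpha^{N-1}\beta$. Hence $\sqrt N|Q(N)|\le|(\phi^{\otimes N})^{(k)}(0)|$. Lagrange interpolation at $n,2n,\dots,kn$ gives $|Q(1)|\le C\sum_{j=1}^k|Q(jn)|$ with $C$ independent of $n$. Since $|\Phi(z)|^{-kn}\le2^k$, we obtain \eqref{eq:tensor}.
\end{proof}

Let $\mathcal U_\eta$ be the set of contractive columns $\Phi$ with $D_\Phi\le\eta$ on $\Lambda$.

\begin{proposition}\label{prop:row}
For every $\eps>0$ there is $\eta>0$ such that $\sum_j\Phi_j(S)\Phi_j(S)^*\ge1-\eps$ for all $\Phi\in\mathcal U_\eta$.
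\end{proposition}

\begin{proof}
Fix large $r$ and $n$, and put $\tau=r^{-1}+n^{-1/2}$. By Lemma \ref{lem:geom} and \eqref{eq:SP}, we can choose $\eta$ so that $D_\Phi\le1/n$ on $\Omega_r$ for all $\Phi\in\mathcal U_\eta$. Let $h\in\cF_I$ be a unit vector. Put $u=(M_{\Phi_j}^*h)_j$ and $g=J_2h$. By Lemma \ref{lem:conc},
\begin{equation}\label{eq:small}
\int D_\Phi|J_ih|^2dv\le C\tau^2,\qquad i=1,2 .
\end{equation}

For finitely supported $w\in H\otimes\ell^2$ we have $\ip{w,u}=\int J_1(\sum\Phi_jw_j)\,\bar g\,dv$. By the Leibniz rule,
\[
\Big|J_1\Big(\sum\Phi_jw_j\Big)-\sum\Phi_jJ_1w_j\Big|\le C\sum_{k\ge1,\ i+k\le m}|R^iw||R^k\Phi| .
\]
On $\Omega_r$ use the second inequality of Lemma \ref{lem:deriv}. Off $\Omega_r$ use the first one together with Lemma \ref{lem:conc}. In view of \eqref{eq:pair}, the result is
\[
\Big|\int\ip{J_1w,\ J_2u-\bar\Phi g}_{\ell^2}\,dv\Big|\le C\tau\|w\| .
\]
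Since $J_1$ is an isomorphism, $\|J_2u-\Pi(\bar\Phi g)\|_{L^2(v)}\le C\tau$, where $\Pi$ is the projection onto $L^2_a(v)$.

The kernel $K$ of $\Pi$ is a multiple of $(1-\ip{z,w})^{-2m-1}$. With norms taken in $L^2(v)$,
\begin{align*}
\|(1-\Pi)\bar\Phi g\|^2&\le\|g\|^2-\|\Pi(\bar\Phi g)\|^2\\
&=\iint(1-\ip{\Phi(z),\Phi(w)})K(z,w)g(w)\overline{g(z)}\,dv\,dv\\
&\le C\int D_\Phi|g|^2dv\le C\tau^2 .
\end{align*}
The last line uses \eqref{eq:SP}, then \eqref{eq:schur} with $s=2m$, and then \eqref{eq:small}. Thus $\|J_2u-\bar\Phi J_2h\|_{L^2(v)}\le C\tau$. By symmetry the same holds for $J_1$. Finally \eqref{eq:pair} and \eqref{eq:small} give
\[
\|u\|^2=\int|\Phi|^2J_1h\,\overline{J_2h}\,dv+O(\tau)=1+O(\tau).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:central}
Let $Y\in C^*(\cL_I)$. As $\eta\to0$, uniformly for $\Phi\in\mathcal U_\eta$,
\[
\|\Phi(S)^*\Phi(S)-1\|\to0\qquad\text{and}\qquad\|Y\Phi(S)-\Phi(S)Y\|\to0 .
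\]
Here $\Phi(S)$ is regarded as an operator from $\cF_I$ to $\cF_I\otimes\ell^2$.
\end{proposition}

\begin{proof}
Let $\eps<1$ and $\eta$ be as in Proposition \ref{prop:row}. We begin as in the Toeplitz corona theorem. The map $h\mapsto(\Phi_j(S)^*h)_j$ is bounded below by $\sqrt{1-\eps}$, and it intertwines the backward shifts. Applying (F1) to its inverse gives a column $\Psi$ with $\|\Psi\|_\cM^2\le(1-\eps)^{-1}$ and $\sum\Phi_j(S)\Psi_j(S)=1$.

Define $Wh=(\Psi_j(S)^*h)_j$. By (F2), $\|W\|^2\le(1-\eps)^{-1}$. Since $\cL_I$ is commutative, $W^*\Phi(S)=1$. It follows that $\Phi(S)^*\Phi(S)\ge1-\eps$, and that
\[
\|\Phi(S)-W\|^2\le1-2+(1-\eps)^{-1}=\eps/(1-\eps).
\]
Now $\Phi(S)$ commutes with $\cL_I$, and $W$ commutes with $\cL_I^*$. So the second assertion holds for $Y\in\cL_I\cup\cL_I^*$. The operators for which it holds form a norm closed algebra.
\end{proof}

\section{Test vectors}\label{sec:test}

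Let $\ell=(\ell_1,\ell_2)$ be a pair of orthonormal linear forms. Then
\begin{equation}\label{eq:gain}
\|f\ell\|^2\le\tfrac12|f(0)|^2+\tfrac32\|f\|^2,\qquad f\in H .
\end{equation}
Indeed, we may assume that $\ell=(z_1,z_2)$. Then $M_\ell^*M_\ell$ multiplies $z^\alpha$ by $(\alpha_1+\alpha_2+2)/(|\alpha|+1)$, which is $2$ for $\alpha=0$ and at most $3/2$ otherwise. Arveson \cite{Arv98} used this gap to show that the identity representation is a boundary representation for the $d$-shift; see also \cite{KSc}. We need to exploit it at all points of $\Lambda$ at once.

Let $k_a=\sqrt{\delta(a)}/(1-\ip{z,a})$. The formula $U_af=k_a\cdot(f\circ\varphi_a)$ defines a self-adjoint unitary on $H$, and $U_aM_fU_a=M_{f\circ\varphi_a}$.

\begin{lemma}\label{lem:atoms}
Let $\eps>0$. For $a\in\Lambda$ there are vectors $x_a\in H\otimes\C^2$ and $h_a\in H$, and subspaces $\cP_a\subseteq H\otimes\C^2$ of uniformly bounded dimension, with the following properties.
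\begin{enumerate}
\item $\|Px_a\|^2\ge2-\eps$ and $\|h_a\|^2\le\frac32+\eps$.
\item $\|fx_a\|^2\le\frac12|f(a)|^2+\|fh_a\|^2$ for all $f\in\cM$.
\item If $a,b\in\Lambda$ and $|b|\le|a|$, there is $y_{ab}\in\cP_a$ such that
\[
|\ip{f(x_b-y_{ab}),fx_a}|\le C_\eps\,\kappa(a,b)^{d+2}\|fk_a\|^2\quad\text{for all }f\in\cM .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=2d+4$ and $n=s+4+3m$. For a large integer $N$ let
\[
Q(t)=\big(1-(1-t/2)^N\big)^n,\qquad q_a(z)=Q(1-\ip{z,a}).
\]
Then $t^n$ divides $Q$, and $|q_a(0)|\le1$. Moreover $\|q_a-1\|\le\|Q(1-z_1)-1\|$, which tends to $0$ as $N\to\infty$ by bounded convergence on the circle.

Since $a$ is thick, the differentials at $0$ of the functions in $U_aI$ vanish on a common plane. So $U_a\cF_I$ contains a pair $\ell_a$ of orthonormal linear forms. Set
\[
x_a=U_a(q_a\ell_a),\qquad h_a=\sqrt{3/2}\,U_aq_a .
\]
Then (2) follows from \eqref{eq:gain}, and (1) holds if $N$ is large. Fix such an $N$. The constants below may depend on it, but not on $a$ or $b$.

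For (3), write $\kappa=\kappa(a,b)$ and $b'=\varphi_a(b)$, and introduce the functions
\[
\alpha=1-\ip{z,a},\quad\gamma=1-\ip{z,b'},\quad w=\frac\alpha\gamma,\quad t=\frac{\ip{z,a-b'}}{\alpha}.
\]
We have $\delta(b')=\kappa^2$ and $\rho(a,b')=\delta(a)/\rho(a,b)\le\kappa$. Hence $|\gamma|\ge\kappa^2/2$ on $\Bd$, and
\begin{equation}\label{eq:near}
|a-b'|^2\le2\kappa,\qquad|\alpha|\le2|\gamma|+2\kappa\le C|\gamma|^{1/2}.
\end{equation}
Let $u=1-\ip{\varphi_b(\varphi_a(z)),b}$. Then $|u|\le2$, and the identities in \cite[2.2.2]{Rud} give $u=\beta w$, where $\beta=u(0)$. Also $U_ak_b$ is a unimodular multiple of $k_{b'}$, and $\varphi_b\circ\varphi_a$ is $\varphi_{b'}$ followed by a unitary. So each of the two components of $U_ax_b$ has the form
\[
y=L\gamma^{-2}Q(u)=L\alpha^{-2}w^2Q(u),
\]
where $L$ is an affine function with bounded coefficients.

Note that $w-1=-tw$ and $u-\beta=-tu$. So for any polynomial $G$ in two variables we have $G(w,u)=G(1,\beta)+tG_1(w,u)$, where the degree of $G_1$ in each variable is at most that of $G$, and its coefficients are controlled by those of $G$. Applying this $s$ times to $w^2Q(u)$ gives
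\[
y=y_0+L\alpha^{-2}t^sG(w,u).
\]
Here $G$ has bounded degree and coefficients, and degree at most $2$ in $w$. The function $y_0$ belongs to
\[
\cP_a^0=\{\alpha^{-s-1}p:p\text{ a polynomial of degree at most }s\}.
\]
Put $\cP_a=U_a\cP_a^0\otimes\C^2$, and let $y_{ab}$ have the two functions $U_ay_0$ as components.

We have $Rw=w(\gamma^{-1}-\alpha^{-1})$. So \eqref{eq:near} gives $|w|\le C|\alpha|^{-1}$, $|R^jw|\le C|w||\alpha|^{-2j}$ and $|R^ju|\le C|\alpha|^{-2j}$. Therefore, for $i,j\le m$,
\[
|R^j(y-y_0)|\le C\kappa^{s/2}|\alpha|^{-s-4-2m},\qquad|R^i(q_a\ell_a)|\le C|\alpha|^{n-m}.
\]
By the choice of $s$ and $n$, the product of these bounds is $C\kappa^{d+2}$. Put $\tilde f=f\circ\varphi_a$, so that $\|\tilde f\|=\|fk_a\|$. Apply $U_a$ to both vectors in (3), and expand their inner product by \eqref{eq:pair} and the Leibniz rule. Its modulus is at most
\[
C\kappa^{d+2}\sum_{k\le m}\int|R^k\tilde f|^2dv\le C\kappa^{d+2}\|\tilde f\|^2 .\qedhere
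\]
\end{proof}

The point of the next proposition is that $k$ does not depend on $\nu$. We achieve this by choosing each new term of a sum orthogonal to the local part of the previous ones. This device is in the spirit of Uchiyama's construction \cite{Uch}.

\begin{proposition}\label{prop:test}
For every $\eps>0$ there is an integer $k$ with the following property. For every finitely supported probability measure $\nu$ on $\Lambda$, there are $g\in H\otimes\C^k$ and $\xi\in H\otimes\ell^2$ such that $\|Pg\|^2\ge2-\eps$, $\|\xi\|^2\le\frac32+\eps$, and
\[
\|fg\|^2\le\frac12\int|f|^2d\nu+\|f\xi\|^2,\qquad f\in\cM .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:atoms} with $\eps/2$, and let $\theta>0$. For $a\in\Lambda$, the number of $b\in\Lambda$ with $\kappa(a,b)>\theta$ is bounded independently of $a$. So $\Lambda$ splits into finitely many classes, in each of which $\kappa(a,b)\le\theta$ for $a\ne b$.

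Fix a class. Order its points of positive mass $\nu_a$ so that $b<a$ implies $|b|\le|a|$. Let $k_0=\max_a\dim\cP_a+2$. Choose unit vectors $v_a\in\C^{k_0}$ recursively so that
\[
\sum_{b<a}\sqrt{\nu_b}\ip{v_b,v_a}y_{ab}=0,\qquad\sum_{b<a}\sqrt{\nu_b}\ip{v_b,v_a}\ip{Px_b,x_a}=0 .
\]
This is possible because these are fewer than $k_0$ homogeneous linear conditions on $\bar v_a$. Put $g'=\sum_a\sqrt{\nu_a}\,x_a\otimes v_a$. The second condition gives $\|Pg'\|^2=\sum_a\nu_a\|Px_a\|^2$. The first gives
\begin{align*}
\|fg'\|^2&=\sum_a\nu_a\|fx_a\|^2+2\operatorname{Re}\sum_{b<a}\sqrt{\nu_a\nu_b}\ip{v_b,v_a}\ip{f(x_b-y_{ab}),fx_a}\\
&\le\sum_a\Big(\tfrac12\nu_a|f(a)|^2+\nu_a\|fh_a\|^2+\mu_a\|fk_a\|^2\Big),
\end{align*}
where $\mu_a=C_\eps\theta\sum_{b\in\Lambda}\sqrt{\nu_a\nu_b}\,\kappa(a,b)^{d+1}$.

By \eqref{eq:schur}, $\sum_{a\in\Lambda}\mu_a\le\eps/2$ if $\theta$ is small enough, independently of $\nu$. Let $g$ be the direct sum of the vectors $g'$ over the classes. Let $\xi$ have the entries $\sqrt{\nu_a}h_a$ and $\sqrt{\mu_a}k_a$.
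\end{proof}

\section{The C*-envelope of $\pi(\cL_I)$}\label{sec:main}

\subsection{A uniform boundary theorem}

\begin{proposition}\label{prop:uniform}
Let $I$ be thick and transversal, let $Y\in C^*(\cL_I)$, and let $c_0>0$. There are an integer $k$ and constants $c,C>0$ with the following property. For every contraction $B\in\cL_I$ with $\|YB\|>c_0$, there are $G\in M_{k,1}(\cL_I)$ and $F\in\cL_I$, both of norm at most $C$, such that $\|G\|\ge1+c$ and
\[
\|Gx\|^2\le\|x\|^2+\|YBFx\|^2,\qquad x\in\cF_I .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:central}, there is $\eta\in(0,1)$ such that for every $\Phi\in\mathcal U_\eta$ the operator $\Phi(S)$ is bounded below by $3/4$ and $\|Y\Phi(S)-\Phi(S)Y\|\le c_0/4$. Put $\eps=\eta/20$, and take $k$ from Proposition \ref{prop:test}. None of these choices depends on $B$.

Choose a polynomial $h$ with $\|h\|\le1$ and $\|YBPh\|>c_0$. Put $X=2c_0^{-1}YBP$. Then $\|X\Phi h\|\ge1$ for $\Phi\in\mathcal U_\eta$. It follows that every column satisfies
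\begin{equation}\label{eq:alt}
\inf_\Lambda|\Phi|^2\le\|X\Phi h\|^2+(1-\eta)\|\Phi\|_\cM^2 .
\end{equation}
Indeed, if $\|\Phi\|_\cM=1$, then either $\Phi\in\mathcal U_\eta$ or the left side is less than $1-\eta$.

Next we linearize \eqref{eq:alt}. Let $\mathcal D$ be the set of positive operators on $H$ of trace at most one. It is convex, and weak* compact in the dual of the compact operators. Write its elements as $\varrho=\sum_j\ip{\,\cdot\,,\Phi_j}\Phi_j$ with $\Phi\in H\otimes\ell^2$. Given a finitely supported probability measure $\nu$ on $\Lambda$ and a finite tuple $u$ of polynomials with $\|u\|\le1$, define
\[
L_{\nu,u}(\varrho)=\|X\Phi h\|^2+(1-\eta)\sum_i\|\Phi u_i\|^2-\int|\Phi|^2d\nu .
\]
This equals $\operatorname{tr}(\varrho T)$, where $T$ is a positive operator minus one of finite rank. So the $L_{\nu,u}$ form a convex family of lower semicontinuous affine functions on $\mathcal D$.

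For each $\varrho$ their supremum is nonnegative: it is infinite if $\Phi$ is not a multiplier, and otherwise \eqref{eq:alt} applies. By the minimax theorem \cite{Fan}, some $L_{\nu,u}$ is at least $-\eps$ on all of $\mathcal D$. Taking $\varrho$ of rank one gives
\[
\int|f|^2d\nu\le\|Xfh\|^2+(1-\eta)\|fu\|^2+\eps\|f\cdot1\|^2,\qquad f\in\cM .
\]

Apply Proposition \ref{prop:test} to this $\nu$ to obtain $g$ and $\xi$. Taking $f=1$ there shows that $\|g\|^2\le3$. Append $\sqrt{(1-\eta)/2}\,u$ and the constant $\sqrt{\eps/2}$ to $\xi$, and call the result $\xi'$. Then $\|\xi'\|^2\le2-\eta/2+2\eps$, and
\begin{equation}\label{eq:dom}
\|fg\|^2\le\|f\xi'\|^2+\|Xfh\|^2,\qquad f\in\cM .
\end{equation}

Now apply (F3) to $(\xi',\sqrt\eps\,h,\sqrt\eps\,g)$. We obtain a cyclic $h_0\in H$ with $\|h_0\|^2\le2-\eta/2+6\eps=2-4\eps$, and multipliers such that
\[
\xi'=\Psi h_0,\quad h=\phi h_0,\quad g=\Gamma h_0,\qquad\|\Psi\|_\cM\le1,\quad\|\phi\|_\cM,\|\Gamma\|_\cM\le\eps^{-1/2}.
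\]
By \eqref{eq:dom}, $\|\Gamma x\|^2\le\|x\|^2+\|X\phi x\|^2$ for all $x\in\cM h_0$, and hence for all $x\in H$. Put $G=\Gamma(S)$ and $F=2c_0^{-1}\phi(S)$. These satisfy the required inequality. Finally $GPh_0=Pg$, so $\|G\|^2\ge(2-\eps)/(2-4\eps)>1$.
\end{proof}

\subsection{Triviality of the Shilov ideal}

\begin{theorem}\label{thm:thick}
If $I$ is thick and transversal, then $C^*_e(\pi(\cL_I))=\cQ_I$. More precisely, for every nonzero closed ideal $\cJ\triangleleft\cQ_I$ there are $\zeta\in\pV$ and a finite column $G$ over $\cL_I$ such that
\[
\|\pi(G)+\cJ\|<\inf_{N\ge0}\|G\,u_\zeta(S)^N\|_e .
\]
\end{theorem}

\begin{proof}
Choose $Y\in C^*(\cL_I)$ with $0\ne\pi(Y)\in\cJ$, and an irreducible representation $\omega$ of $\cQ_I$ with $\omega(\pi(Y))\ne0$. By (F4) and Fuglede's theorem, each $Z_i$ is central in $\cQ_I$. So $\omega(Z)$ is a point $\zeta$, which necessarily lies in $\pV$.

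We use cutoffs made from roots, as in the work of Blecher and Read \cite{BR}. Let
\[
\psi_n(t)=1-\Big(\frac{1-t}2\Big)^{1/n},\qquad T=\sum_i\bar\zeta_iS_i,\qquad p_n=\psi_n(T).
\]
The Taylor coefficients of $\psi_n$ are nonnegative and sum to $\psi_n(1)=1$. Also $|\operatorname{Im}\psi_n|\le\pi/(2n)$ on the disc, and $\psi_n\to0$ uniformly on compact subsets of $\overline{\mathbb D}\setminus\{1\}$. Dilating the contraction $T$ to a unitary shows that
\[
\|p_n\|\le1,\qquad\|p_n-p_n^*\|\le\pi/n,\qquad\|\chi(T)p_n\|\to0
\]
for every $\chi$ in the disc algebra with $\chi(1)=0$. Testing on polynomials shows that $p_n\to0$ strongly. Since $p_n$ commutes with $\cL_I$ and $p_n^*$ commutes with $\cL_I^*$, we have $\|[p_n,X]\|\to0$ for all $X\in C^*(\cL_I)$.

As $\omega(\pi(p_n))=1$, the norms $\|Yp_n\|$ are bounded away from zero. Proposition \ref{prop:uniform} provides bounded sequences $G_n\in M_{k,1}(\cL_I)$ and $F_n\in\cL_I$ with $\|G_n\|\ge1+c$ and
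\begin{equation}\label{eq:Gn}
\|G_nx\|^2\le\|x\|^2+\|Yp_nF_nx\|^2 .
\end{equation}
Choose unit vectors $x_n$ with $G_n^*G_nx_n-\|G_n\|^2x_n\to0$. We have $\|[p_l,G_n^*G_n]\|\le C/l$ for all $l$ and $n$. Fix $l$, put $y_n=(1-p_l)x_n$, and let $n\to\infty$. Since $\|p_n(1-p_l)\|\to0$, inequality \eqref{eq:Gn} gives
\[
(1+c)^2\|y_n\|^2-C/l-o(1)\le\|G_ny_n\|^2\le\|y_n\|^2+o(1).
\]
Hence
\begin{equation}\label{eq:loc}
\limsup_n\|(1-p_l)x_n\|^2\le C/l .
\end{equation}

Let $\eps>0$. We choose integers $j<l_j<l_j'$ and $n_j$ so that $\chi_j=\psi_{l_j}-\psi_{l_j'}$ and $q_j=\chi_j(T)$ satisfy:
\begin{enumerate}
\item[(a)] $\sum_{i\le j}|\chi_i|^2<1+\eps$ on $\overline{\mathbb D}$;
\item[(b)] $\|q_i^*q_j\|+\|q_i^*Y^*Yq_j\|\le2^{-i-j}\eps$ for $i<j$;
\item[(c)] $(1-p_{l_j})x_{n_j}\to0$ and $p_{l_j'}x_{n_j}\to0$.
\end{enumerate}
To see that this is possible, note that $\chi_j(1)=0$. Also $|\chi_j|\le1$, because it is the difference of two numbers in $\overline{\mathbb D}$ whose arguments differ by at most $\pi/4$. The earlier $\chi_i$ vanish at $1$, so if $l_j$ is large then (a) and (b) hold for every choice of $l'_j>l_j$. For (c), choose $n_j$ next by \eqref{eq:loc}, and choose $l_j'$ last.

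By (a) and dilation, $\sum q_j^*q_j\le1+\eps$. Together with (b), this shows that
\[
G=\sum_jq_jG_{n_j},\qquad F=\sum_jq_jp_{n_j}F_{n_j}
\]
converge strongly, so their entries lie in $\cL_I$. By (b), for unit vectors $x$,
\begin{align*}
\|Gx\|^2&=\sum_j\|G_{n_j}q_jx\|^2+O(\eps),\\
\|YFx\|^2&=\sum_j\|Yp_{n_j}F_{n_j}q_jx\|^2+O(\eps),
\end{align*}
with constants independent of $\eps$. Applying \eqref{eq:Gn} to each $q_jx$ yields
\[
G^*G\le1+C\eps+F^*Y^*YF .
\]
Thus $\|\pi(G)+\cJ\|^2\le1+C\eps$.

On the other hand, (c) shows that $x_{n_j}\to0$ weakly, that $(1-q_j)x_{n_j}\to0$, and that $(1-u_\zeta(S)^N)x_{n_j}\to0$ for each $N$. Therefore
\[
\|Gu_\zeta(S)^N\|_e^2\ge\limsup_j\|Gx_{n_j}\|^2\ge(1+c)^2-C\eps .
\]
It remains to take $\eps$ small.
\end{proof}

\begin{remark}
Essential normality entered only in the first paragraph of the proof, and it is implied by the conclusion. Indeed, Theorem \ref{thm:norm} embeds $\pi(\cL_I)$ completely isometrically in a product of quotient algebras, in each of which $Z$ is scalar. So $Z$ is always normal in the C*-envelope.
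\end{remark}

\subsection{Homogeneous ideals}
Let $I$ be homogeneous, with an irredundant homogeneous primary decomposition. At a nonzero point of a simple line, the local ring of $\C[z]/I$ has positive dimension and embedding dimension one. So it is a one-dimensional regular local ring, and in particular a domain. Hence exactly one primary component vanishes at that point, and it is the prime ideal of the line.

It follows that there are finitely many simple lines $\C\zeta^{(1)},\dots,\C\zeta^{(s)}$, where $|\zeta^{(j)}|=1$. If $I_1,\dots,I_s$ are their ideals, then
\[
I=I'\cap I_1\cap\dots\cap I_s ,
\]
where $I'$ is the intersection of the remaining components, and $\cZ(I')$ contains no $\zeta^{(j)}$. Either $I'$ is thick and of infinite codimension, or it has finite codimension. In the second case we set $\cQ_{I'}=0$.

\begin{theorem}\label{thm:main}
Let $I$ be a homogeneous ideal of infinite codimension. Then
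\[
C^*_e(\pi(\cL_I))\cong\cQ_{I'}\oplus L^\infty(\mathbb T)^s .
\]
Here $\pi(f(S))$ corresponds to the image of $f$ in $\cQ_{I'}$, together with the boundary values of the functions $t\mapsto f(t\zeta^{(j)})$. The Shilov ideal in $\cQ_I$ is zero if and only if $I$ has no simple lines.
\end{theorem}

\begin{proof}
The functions $\ip{z,\zeta^{(j)}}^n$ form an orthonormal basis of $\cF_{I_j}$. Let $J$ be one of the other ideals in the decomposition. Choose coordinates with $\zeta^{(j)}=(1,0,\dots,0)$, and a form $p\in J$, of degree $k$ say, with $p(\zeta^{(j)})=1$. Then
\[
\|P_{\cF_J}z_1^{n+k}\|\le\|(z_1^k-p)z_1^n\|\to0 .
\]
Since $P_{\cF_J}$ preserves degrees, $P_{\cF_J}P_{\cF_{I_j}}$ is compact.

So the addition map $\cF_{I'}\oplus\bigoplus_j\cF_{I_j}\to\cF_I$ is an isometry modulo the compacts. Its range is dense, as one sees degree by degree, so it is unitary modulo the compacts. It also intertwines the adjoints of multipliers. The normal tuple $Z$ has disjoint spectra on the different summands, and we conclude that
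\[
\cQ_I\cong\cQ_{I'}\oplus\cQ_{I_1}\oplus\dots\oplus\cQ_{I_s}.
\]

The algebra $\cL_{I_j}$ consists of the analytic Toeplitz operators on the Hardy space of the disc. The symbol map $\cQ_{I_j}\to L^\infty(\mathbb T)$ is a surjective $*$-homomorphism \cite[Chapter 7]{Dou}. It is completely isometric on $\pi(\cL_{I_j})$, because a matrix Toeplitz operator has norm at most that of its symbol. It is not injective, because a singular inner function gives a shift of infinite multiplicity. Thus $\mathcal E=\cQ_{I'}\oplus L^\infty(\mathbb T)^s$ is the quotient of $\cQ_I$ by a boundary ideal, which is nonzero when $s>0$.

It remains to show that $\mathcal E$ has no nonzero boundary ideal. It suffices to rule out an ideal $\cJ\neq0$ contained in one summand.

Suppose that $\cJ\subseteq\cQ_{I'}$. Take $\zeta$ and $G$ from Theorem \ref{thm:thick} applied to $I'$, and lift the entries of $G$ to multipliers. Since $\zeta$ lies on no simple line, the images of $Gu_\zeta^N$ in $L^\infty(\mathbb T)^s$ tend to zero in norm. So for large $N$ the norm of $Gu_\zeta^N$ drops modulo $\cJ$.

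Suppose that $\cJ$ lies in the $j$th copy of $L^\infty(\mathbb T)$. Then it contains the indicator function of a set $E$ of positive measure. Let $f\in H^\infty(\mathbb D)$ have modulus $1$ on $E$ and $1/2$ off $E$. The multiplier $\ip{z,\zeta^{(j)}}^Nf(\ip{z,\zeta^{(j)}})$ has norm $1$ in the $j$th copy, and its norm in every other summand tends to zero. So for large $N$ its norm modulo $\cJ$ is at most $1/2$.
\end{proof}

We can now say exactly when the formula of \cite{KS} holds unchanged for all multipliers.

\begin{corollary}
For a homogeneous ideal $I$ of infinite codimension, the following are equivalent.
\begin{enumerate}
\item $\|F(S)\|_e=\sup_V\|F\|$ for all $n$ and all $F\in M_n(\cM)$.
\item $C^*_e(\pi(\cL_I))$ is commutative.
\item $\cZ(I)$ is a finite union of simple lines.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} shows that (3) implies (1), and clearly (1) implies (2). If (3) fails, then $\cZ(I')$ contains a unit vector $\zeta$. Let $\theta$ be a singular inner function. The closed span of the powers of $\ip{z,\zeta}$ lies in $\cF_{I'}$ and reduces $\theta(\ip{z,\zeta})$, which acts on it as a shift of infinite multiplicity. So $\cQ_{I'}$ is not commutative, and (2) fails.
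\end{proof}

\section{Failure of hyperrigidity}\label{sec:hr}

Following \cite{Arv11,KS}, we call $\cL_I$ \emph{hyperrigid} if every unital representation of $C^*(\cL_I)$ is the only unital completely positive extension of its restriction to $\cL_I$. Applied to a faithful representation of $\cQ_I$, this property forces the Shilov ideal in $\cQ_I$ to vanish. One might therefore expect hyperrigidity to lie behind Theorem \ref{thm:thick}, as it does for the norm closed algebra \cite{KS,KSc}. It does not.

\begin{theorem}
If $I$ is a homogeneous ideal of infinite codimension, then $\cL_I$ is not hyperrigid.
\end{theorem}

\begin{proof}
If there is a simple line, this follows from Theorem \ref{thm:main}. Otherwise we can choose coordinates so that $(1,0,\dots,0)\in\cZ(I)$ and the second basis vector is tangent there. Then $\cF_I$ contains the vectors $z_1^n$ and the unit vectors $e_n=\sqrt{n+1}\,z_1^nz_2$. Identify $a\in\mathbb D$ with $(a,0,\dots,0)$, and put
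\[
x_a=-U_az_2=(1-|a|^2)\sum_{n\ge0}\sqrt{n+1}\,\bar a^ne_n\in\cF_I ,
\]
\[
\beta_f(a)=\|(M_f-f(a))x_a\|^2+\|(M_f-f(a))^*x_a\|^2,\qquad f\in\cM .
\]
Let $\mu$ be $(1-|a|^2)^{-1}$ times normalized area measure. We claim that
\begin{equation}\label{eq:beta}
\int_{\mathbb D}\beta_f\,d\mu\le3\|f\|_H^2 .
\end{equation}
By Fatou's lemma and approximation by Fej\'er means, it suffices to treat polynomials. The quadratic form on the left is invariant under diagonal unitaries, so we may even assume that $f=z^\alpha$. Write $j=\alpha_1$ and $b=|\alpha|-j$, and note that $\int|\ip{x_a,e_n}|^2d\mu=1/(n+2)$.

If $b\ge1$, then $f(a)=0$. The first term of $\beta_f$ contributes
\[
\sum_n\frac{\|z^\alpha e_n\|^2}{n+2}\le(b+1)\frac{\alpha!}{j!}\sum_n\frac{(j+n)!}{(j+n+b+1)!}=\frac{b+1}b\|z^\alpha\|^2 .
\]
The second term vanishes unless $f=z_1^jz_2$. In that case it contributes $\sum_{n\ge j}((n+1)(n+2))^{-1}=\|z^\alpha\|^2$.

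If $b=0$, then $M_f^*x_a=\bar a^jx_a$, so $\beta_f(a)=\|z_1^jx_a\|^2-\|M_{z_1}^{*j}x_a\|^2$. Its integral is
\[
\sum_n\frac{\min(j,n+1)^2}{(n+j+1)(n+1)(n+2)}\le2 .
\]
This proves \eqref{eq:beta}.

For $0<t<1$ we have $\beta_{f\circ\varphi_t}=\beta_f\circ\varphi_t$ and $\|f\circ\varphi_t\|_H\le\|f\|_\cM$. Fix finitely many multipliers and $\eps>0$. Since $\mu(\mathbb D)=\infty$, inequality \eqref{eq:beta} gives $r<1$ such that every disc $\varphi_t(r\mathbb D)$ contains a point where $\beta_f<\eps$ for all these multipliers. Let $\theta(z)=\exp\frac{z_1+1}{z_1-1}$. For $t$ near $1$ we have $|\theta|<\eps$ on $\varphi_t(r\mathbb D)$. So there is a net $a_\iota$ with $\theta(a_\iota)\to0$ and $\beta_f(a_\iota)\to0$ for all $f\in\cM$.

Pass to a subnet along which the vector states of $x_{a_\iota}$ and of $k_{a_\iota}$ converge on $C^*(\cL_I)$, to $\chi$ and $\chi'$ respectively. Both limits send $f(S)$ to $\lim f(a_\iota)$. The multiplicative domain of $\chi$ contains $\cL_I$, so $\chi$ is a character, and $\chi(\theta(S)^*\theta(S))=0$. But each $\theta k_{a_\iota}$ is a unit vector in $\cF_I$, so $\chi'(\theta(S)^*\theta(S))=1$. Thus $\chi|_{\cL_I}$ has two different state extensions.
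\end{proof}

\end{document}
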